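\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\oP}{\overline{P}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{Classification of global solutions of a nonlinear integral equation with a generalized heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonlinear integral equation
$$
(P)\qquad u(t)=G(t)*\varphi+\int_0^tG(t-s)*|u(s)|^p\,ds,
$$
where $\varphi\in L^1(\R^N)\cap L^\infty(\R^N)$ and $G$ is the kernel of a dissipative operator of any order $d>0$. Neither the size nor the sign of $\varphi$ is restricted. For $(-\Delta)^{d/2}$ and $1+d/N<p<(N+d)/(N-d)_+$, we prove that every global solution either behaves like a multiple of $G$ or decays exactly at the self-similar rate. Both cases occur. An integrable self-similar solution exists in this whole range and for no larger $p$. For every kernel in our class and $p$ close to $1+d/N$, this solution is unique and attracts all global solutions that do not behave like $G$. For nonnegative kernels and data, and all $p>1+d/N$, the solutions behaving like $G$ are exactly those below the blow-up threshold.
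\end{abstract}

\section{Introduction}
Consider the nonlinear integral equation
\begin{equation}\label{eq}
u(x,t)=\int_{\R^N}G(x-y,t)\varphi(y)\,dy+\int_0^t\!\int_{\R^N}G(x-y,t-s)|u(y,s)|^p\,dy\,ds,
\end{equation}
where $N\ge1$, $p>1$ and $\varphi$ belongs to the real Banach space $X:=L^1(\R^N)\cap L^\infty(\R^N)$. We assume throughout that the kernel satisfies the following condition:
\begin{itemize}
\item[({\bf G})]
\begin{itemize}
\item[(i)] $\displaystyle G(x,t)=(2\pi)^{-N}\int_{\R^N}e^{ix\cdot\xi-ta(\xi)}\,d\xi$;
\item[(ii)] $a\in C^\infty(\R^N\setminus\{0\})$ is positively homogeneous of degree $d>0$, ${\rm Re}\,a(\xi)>0$ and $a(-\xi)=\overline{a(\xi)}$.
\end{itemize}
\end{itemize}
Thus \eqref{eq} is the integral form of $\partial_tu+Au=|u|^p$ with $A:=a(D)$. The kernel may change sign and need not be even. There are two model cases (see Section~8):
\begin{itemize}
\item (Fractional semilinear parabolic equation)
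\begin{equation}\label{frac}
\partial_tu+(-\Delta)^{\theta/2}u=u^p,\qquad u\ge0,\quad 0<\theta<2;
\end{equation}
\item (Higher order semilinear parabolic equation)
\begin{equation}\label{high}
\partial_tu+(-\Delta)^mu=|u|^p,\qquad m=2,3,\dots.
\end{equation}
\end{itemize}
Put
$$
p_F:=1+\frac dN,\qquad p_S:=\frac{N+d}{(N-d)_+}\in(p_F,\infty],\qquad
\beta:=\frac1{p-1},\qquad \alpha:=\frac Nd-\beta.
$$
Then $p>p_F$ if and only if $\alpha>0$.

For $p>p_F$, small solutions are global and behave like a multiple of $G$ (see e.g. \cite{EGKP}, \cite{GP}). Ishige, Kawakami and Kobayashi \cite{IKK} obtained higher order asymptotic expansions of the solutions that are assumed to decay like $G$ (see also \cite{IKM}). This raises the question of which global solutions have this decay, and of what the others do.

For the heat kernel the answer is known. Haraux and Weissler \cite{HW} found a rapidly decaying self-similar solution for $p_F<p<p_S$, and its uniqueness among positive radial solutions was proved in \cite{DH} and \cite{Y}. Kavian \cite{Kav} and Kawanago \cite{Kaw} classified the global solutions with rapidly decaying data. In particular, along a ray of nonnegative data, decay like $G$ and blow-up are separated by one solution that decays like $t^{-\beta}$. See \cite{So} for $p>p_S$, and \cite{QS} for a survey. These works rest on energies with Gaussian weights and on ODE arguments of second order. Neither tool is available for $d\ne2$, and for $d>2$ there is no comparison principle either. Rapidly decaying self-similar solutions of \eqref{high} have been studied by local bifurcation and numerically (see \cite{EGKP}, \cite{GH}).

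In this paper we classify the global solutions of \eqref{eq} for operators of any order, with no assumption on their size or their decay in time. As far as we know, Theorems~\ref{T1}--\ref{T4} below are new for $d\neq2$.

\medskip
We fix some notation. Let $\|\cdot\|_q$ be the norm of $L^q(\R^N)$, $\|\cdot\|_X:=\|\cdot\|_1+\|\cdot\|_\infty$, $\la x\ra:=1+|x|$ and $g:=G(\cdot,1)$. Equation \eqref{eq} has a unique solution $u$ on a maximal interval $[0,T(\varphi))$. We write it in similarity variables as
\begin{equation}\label{sim}
v(y,\tau):=t^\beta u(t^{1/d}y,t),\qquad t=e^\tau.
\end{equation}
For $p>p_F$ we distinguish three mutually exclusive types of solutions:
\begin{itemize}
\item[(B)] $T(\varphi)<\infty$;
\item[(K)] $T(\varphi)=\infty$, and there exists $M\in\R$ such that
$$
\lim_{t\to\infty}t^{\frac Nd(1-\frac1q)}\|u(t)-MG(t)\|_q=0,\qquad 1\le q\le\infty;
$$
\item[(S)] $T(\varphi)=\infty$, the set $\{v(\tau):\tau\ge0\}$ is relatively compact in $X$, and there exists $C_*\ge1$ such that, for all large $t$ and all $q\in[1,\infty]$,
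$$
C_*^{-1}\le t^{\beta-\frac N{dq}}\|u(t)\|_q\le C_*,\qquad
C_*^{-1}t^\alpha\le\int_{\R^N}u(x,t)\,dx\le C_*t^\alpha.
$$
\end{itemize}
We say that $u$ solves $\partial_tu+Au=f$ on an open interval $J$ if $u$ and $f$ are bounded on $\R^N\times J'$ for every compact $J'\subset J$ and
$$
u(t)=G(t-s)*u(s)+\int_s^tG(t-s')*f(s')\,ds'\qquad\mbox{for $s<t$ in $J$}.
$$
If $f=|u|^p$ and $J=\R$, we call $u$ an entire solution. We call $V\in X\setminus\{0\}$ a {\it profile} if $t^{-\beta}V(t^{-1/d}x)$ solves $\partial_tu+Au=|u|^p$ on $(0,\infty)$. Finally, put
$$
p_*:=\inf\{p\ge p_F:\mbox{there is a nontrivial bounded entire solution}\},
$$
with $\inf\emptyset=\infty$. The following proposition fixes the range of our results.

\begin{proposition}\label{P1}
{\rm (i)} $p_*>p_F$ for every kernel satisfying {\rm({\bf G})}.

\noindent{\rm (ii)} If $A=(-\Delta)^{d/2}$, then $p_*=p_S$.
\end{proposition}

For $d=2$, assertion (ii) is due to Quittner \cite{Q}; for \eqref{high} with $p\le p_F$ see \cite{PX}. We use this proposition as a tool and claim no novelty for its method. The proof adapts the scheme that Guo, Ouyang and Xie \cite{GOX} introduced for the different operator $(\partial_t-\Delta)^s$.

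We now state the main results.

\begin{theorem}\label{T1}
Let $p_F<p<p_*$.

\noindent{\rm (i)} For every $\varphi\in X$, the solution of \eqref{eq} is of type {\rm(B)}, {\rm(K)} or {\rm(S)}. The constant $C_*$ depends only on $G$ and $p$. In particular, a global solution behaves like a multiple of $G$ if and only if its mass is bounded.

\noindent{\rm (ii)} The data of type {\rm(B)} and the data of type {\rm(K)} form open subsets of $X$. If $\varphi>0$ on a set of positive measure, then $\lambda\varphi$ is of type {\rm(K)} for small $\lambda>0$, of type {\rm(B)} for large $\lambda$, and of type {\rm(S)} for at least one $\lambda>0$.
\end{theorem}

\begin{theorem}\label{T2}
{\rm (i)} If $p_F<p<p_*$, then there exists a profile $V$ with $|V(y)|\le C\la y\ra^{-N-d}$ and $\int V\,dy>0$.

\noindent{\rm (ii)} If $a$ is real and $p\ge p_S$, then every global solution of \eqref{eq} with $\sup_{t>0}t^\beta\|u(t)\|_\infty<\infty$ is of type {\rm(K)}. In particular, there is no profile.
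\end{theorem}

\begin{theorem}\label{T3}
There exists $p_0\in(p_F,p_*)$, depending only on $G$, with the following property. If $p_F<p<p_0$, then there is exactly one profile $V$, and every solution of type {\rm(S)} satisfies
$$
\lim_{t\to\infty}t^{\beta-\frac N{dq}}\big\|u(t)-t^{-\beta}V(t^{-1/d}\,\cdot\,)\big\|_q=0,\qquad1\le q\le\infty.
$$
Moreover, $M_*^{-1}V\to g$ in $X$ as $p\to p_F$, where $M_*:=(\alpha/\|g\|_p^p)^\beta$.
\end{theorem}

For nonnegative kernels, the solutions of type (K) can be identified with no upper bound on $p$.

\begin{theorem}\label{T4}
Let $G\ge0$, $p>p_F$ and $0\le\varphi\in X\setminus\{0\}$. Then there exists $\lambda_*\in(0,\infty)$ such that, for $\lambda>0$, the datum $\lambda\varphi$ is of type {\rm(K)} if and only if $\lambda<\lambda_*$, and is of type {\rm(B)} if $\lambda>\lambda_*$. If $p<p_*$, then $\lambda_*\varphi$ is of type {\rm(S)}.
\end{theorem}

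\begin{remark}\rm
(i) Let $u$ be of type (K) and $|x|^K\varphi\in L^1$ with $0\le K<d$. Then $\|u(t)\|_\infty^{p-1}$ is integrable on $(0,\infty)$. Hence \cite[Proposition~3.1(i)]{IKK} and the Gronwall inequality give the decay hypothesis of \cite[Theorem~5.1]{IKK}. For such data and $p_F<p<p_*$, the expansions of \cite{IKK} therefore hold for every global solution with bounded mass.

(ii) For $d\ne2$ and $p_0\le p<p_*$, we do not know whether the profile is unique, or whether $v(\tau)$ converges for solutions of type (S). We also do not treat sign-changing solutions for the nonlinearity $|u|^{p-1}u$.
\end{remark}

Proposition~\ref{P1} yields $\|u(t)\|_\infty\le\Lambda t^{-\beta}$ for global solutions. Since $\Lambda$ is not small, the Gronwall inequality does not give the right $L^1$ bound, and the solution might stay nonlinear on a region much larger than $t^{1/d}$. The main new step excludes this by using only a majorant of the kernel and the inward drift in the variables \eqref{sim}. The resulting compactness takes the place of the weighted energy.

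Section~2 collects linear estimates. Section~3 contains the proof of Proposition~\ref{P1} and the universal bound. In Section~4 we prove the localization estimates and Theorem~\ref{T1}. Theorems~\ref{T2}, \ref{T3} and \ref{T4} are proved in Sections~5, 6 and 7, and Section~8 treats \eqref{frac} and \eqref{high}.

\section{Preliminaries}
Let $B_R(x)$ be the open ball. For $z=(x,t)$ put $Q_R(z):=B_R(x)\times(t-R^d,t+R^d)$. We omit the center when it is the origin. Put
$$
H(x,t):=t^{-\frac Nd}\la t^{-\frac1d}x\ra^{-N-d},\qquad \rho(x):=(1+|x|^2)^{-\frac{N+d}2},\qquad\gamma:=N+\frac d2.
$$
Condition ({\bf G}) has the following consequences:
\begin{itemize}
\item[(i)] $\int G(x,t)\,dx=1$ and $|\nabla^jg(x)|\le C_j\la x\ra^{-N-d-j}$; in particular $|G|\le CH$;
\item[(ii)] $H(t)*H(s)\le CH(t+s)$;
\item[(iii)] $|A^*\rho|\le C\rho$, where $A^*$ is the transpose of $A$.
\end{itemize}
The estimate in (i) is standard. For (ii), use the Young inequality if $|x|^d\le t+s$. Otherwise, note that one of the two factors is evaluated at distance at least $|x|/2$ from the origin. For (iii), the low frequency part of $A^*$ has a kernel bounded by $C\rho$, while its high frequency part is a power of $1-\Delta$ followed by convolution with a rapidly decreasing kernel. Majorant kernels were used for \eqref{high} in \cite{GP} and \cite{IKO}.

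Translations are continuous in $L^1$. Hence a solution of $\partial_tu+Au=f$ is uniformly continuous on $\R^N\times J'$, with a modulus controlled by bounds for $u$ and $f$ on a neighborhood of $J'$. Bounded sequences of solutions thus have locally uniformly convergent subsequences, and we may pass to the limit in the equation, also when $p$ varies. By the contraction mapping theorem, the solution of \eqref{eq} belongs to $C((0,T(\varphi));X\cap C_0)$ and depends continuously on $\varphi\in X$. It is unbounded in $L^\infty$ if $T(\varphi)<\infty$.

The first lemma is the usual test function estimate.

\begin{lemma}\label{Ltest}
{\rm (i)} Let $u$ solve $\partial_tu+Au=|u|^p+h$ with $h\ge0$ on an interval containing $[t-2R^d,t+2R^d]$. Then, for $z=(x,t)$,
$$
\iint_{Q_R(z)}(|u|^p+h)\le CR^{N-d\beta}.
$$
{\rm (ii)} If $\varphi\in X$ is positive on a set of positive measure, then $T(\lambda\varphi)<\infty$ for large $\lambda$.
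\end{lemma}
\pf{Proof}
Let $z=0$, and take $\eta\in C_c^\infty(-2,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. Put $p':=p\beta$ and $\psi_R:=\rho(x/R)\eta(t/R^d)^{p'}$. Then
\begin{equation}\label{test}
\iint(|u|^p+h)\psi_R=\iint u\,(A^*-\partial_t)\psi_R.
\end{equation}
We have $|(A^*-\partial_t)\psi_R|\le CR^{-d}\rho(x/R)\eta(t/R^d)^{p'-1}$. By the Young inequality, the right-hand side of \eqref{test} is at most $\frac12\iint|u|^p\psi_R+CR^{N+d-dp'}$. This gives (i).

For (ii), take a Lebesgue point $x_0$ with $\varphi(x_0)>0$. Choose $r$ so small that $\tilde\rho:=\rho((\cdot-x_0)/r)$ satisfies $\int\varphi\tilde\rho>0$. The function $F:=\int u\tilde\rho$ obeys $F'\ge\frac12\int|u|^p\tilde\rho-C\ge c|F|^p-C$. It blows up if $F(0)$ is large.
\eop

From now on $p\ge p_F$. In the variables \eqref{sim}, the equation $\partial_tu+Au=t^{-\beta-1}f(t^{-1/d}x,\log t)$ reads
\begin{equation}\label{res}
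v(\tau)=P(\tau-\tau_0)v(\tau_0)+\int_{\tau_0}^\tau P(\tau-s)f(s)\,ds,
\end{equation}
where $P$ is the semigroup
\begin{equation}\label{P}
[P(\tau)w](y):=e^{-\alpha\tau}\int_{\R^N}G(y-e^{-\tau/d}z,1-e^{-\tau})w(z)\,dz.
\end{equation}
Equation \eqref{eq} corresponds to $f=|v|^p$. Define $\oP(\tau)$ in the same way, with $H$ in place of $G$. Then $|P(\tau)w|\le C\oP(\tau)|w|$ and $\oP(\tau)\oP(s)|w|\le C\oP(\tau+s)|w|$. Moreover,
\begin{align}
&\|\oP(\tau)w\|_1\le Ce^{-\alpha\tau}\|w\|_1,\qquad \|\oP(\tau)w\|_X\le Ce^{-\alpha\tau}\|w\|_X,\label{decay}\\
&[\oP(\tau)|w|](y)\le Ce^{-\alpha\tau}|y|^{-N-d}\|w\|_1+Ce^{\beta\tau}\sup_{|z|\ge e^{\tau/d}|y|/2}|w(z)|.\label{split}
\end{align}
To get \eqref{split}, split the integral at $|z|=e^{\tau/d}|y|/2$. All these constants depend only on $G$.

\begin{lemma}\label{Lcomp}
There exists $C_0$, depending only on $G$, with the following property. If $v$ satisfies \eqref{res}, is locally bounded in $L^\infty$, and $|f|\le b|v|+h$ with a constant $b\ge0$, then
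$$
|v(\tau)|\le C_0e^{C_0b(\tau-\tau_0)}\oP(\tau-\tau_0)|v(\tau_0)|+C_0\int_{\tau_0}^\tau e^{C_0b(\tau-s)}\oP(\tau-s)h(s)\,ds.
$$
\end{lemma}
\pf{Proof}
Replace $P$ by $C\oP$ in \eqref{res} and iterate. After $k$ iterations, $\oP(\tau-s)$ is multiplied by at most $C(Cb(\tau-s))^k/k!$, and the remainder tends to zero. Sum over $k$.
\eop

\begin{lemma}\label{Lsmall}
Let $p>p_F$. There exists $\delta=c\alpha^\beta$, with $c>0$ uniform for bounded $p$, such that $u$ is of type {\rm(K)} if and only if $\|v(\tau_0)\|_X<\delta$ for some $\tau_0<\log T(\varphi)$. In particular, the data of type {\rm(K)} form an open set containing $0$.
\end{lemma}
\pf{Proof}
Type (K) implies $\|v(\tau)\|_X\to0$. Conversely, let $\|v(\tau_0)\|_X<\delta$. By scaling we may take $\tau_0=0$. By \eqref{decay}, the function $n(\tau):=e^{\alpha\tau}\|v(\tau)\|_X$ satisfies
$$
n(\tau)\le C\delta+C\beta\alpha^{-1}\sup_{0\le s\le\tau}n(s)^p.
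$$
If $c$ is small, a continuity argument shows that $u$ is global and $n\le2C\delta$. By \eqref{P}, $e^{\alpha\tau}P(\tau)w\to(\int w)g$ in $X$ for every $w\in X$. Dominated convergence in \eqref{res} now gives $e^{\alpha\tau}v(\tau)\to Mg$ in $X$ for some $M$. This is (K).
\eop

\section{Proof of Proposition~\ref{P1}}
\pf{Proof of assertion (i)}
Let $u$ be a bounded entire solution with $p=p_F$. Then $N=d\beta$, so Lemma~\ref{Ltest} gives $u\in L^p(\R^{N+1})$. The functions $(A^*-\partial_t)\psi_R$ are bounded in $L^{p'}(\R^{N+1})$ and tend to zero uniformly, hence weakly, as $R\to\infty$. Thus $u=0$ by \eqref{test}.

If $p_*=p_F$, there are nontrivial bounded entire solutions $u_n$ with exponents $p_n\to p_F$. After scaling and translation, $|u_n|\le1$ and $|u_n(0)|\ge1/2$. A limit of these solutions contradicts the previous paragraph.
\eop

\pf{Proof of assertion (ii)}
If $N>d$, a multiple of $(1+|x|^2)^{-(N-d)/2}$ is a stationary solution for $p=p_S$. So it suffices to show that every bounded entire solution $u$ vanishes when $p_F<p<p_S$. In this range
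$$
\sigma:=2dp\beta-N-d>0.
$$
The constants below depend only on $N$, $d$ and $p$. Since $|u|^p$ is H\"older continuous in $x$, Schauder estimates show that $u(t)$ is bounded in $C^{d+\kappa}$ for some $\kappa>0$. In particular, $Au$ and $\partial_tu$ are bounded. Put $|z|_d:=|x|+|t|^{1/d}$ and $\Gamma:=G\,1_{\{t>0\}}$.

\step1 We claim that
\begin{equation}\label{rep}
u=\Gamma*|u|^p,\qquad\iint_{\R^{N+1}\setminus Q_R}|\Gamma(z')|\,|u(z-z')|^p\,dz'\le CR^{-d\beta}.
\end{equation}
The estimate follows from $|\Gamma(z)|\le C|z|_d^{-N}$, Lemma~\ref{Ltest} and a dyadic decomposition. Next,
$$
u(t)-\int_0^TG(s)*|u(t-s)|^p\,ds=G(T)*u(t-T).
$$
By Lemma~\ref{Ltest}, the mean of $|u|$ over any $Q_R(z)$ is at most $CR^{-d\beta}$. Hence the mean of the right-hand side over $R^d<T<2R^d$ is $O(R^{-d\beta})$. Letting $R\to\infty$ proves the identity.

\step2 There exists $L\ge1$ such that
\begin{equation}\label{core}
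|u(0)|=1,\quad|u|\le2\ \mbox{ in }Q_L\qquad\Longrightarrow\qquad\iint_{Q_L}|\partial_tu|^2\ge L^{-1}.
\end{equation}
Otherwise, take counterexamples $u_n$ with $L=n$. By \eqref{rep}, $u_n=(\Gamma1_{Q_R})*|u_n|^p+O(R^{-d\beta})$ for each $R$, and $\Gamma1_{Q_R}\in L^1$. So a subsequence converges locally uniformly to a function $U$. It is independent of $t$ and satisfies
$$
|U|\le2,\qquad|U(0)|=1,\qquad U=\Gamma*|U|^p,\qquad\int_{B_R}|U|^p\,dx\le CR^{N-d-d\beta}.
$$
This is impossible if $N\le d$. If $N>d$, then $\int_0^\infty G(x,t)\,dt=c|x|^{d-N}$ with $c>0$. Hence $U$ is a bounded positive solution of $U=c|x|^{d-N}*U^p$. For $0<d<N$ and $1<p<p_S$, this equation has no such solution by \cite{CLO} and \cite{Li}.

\step3 Define the finite quantities
$$
D:=\sup_z\iint_{Q_1(z)}|\partial_tu|^2,\qquad I:=\sup_z\iint_{Q_1(z)}|u|^{2p}.
$$
We show that $I\le C(1+D)$. Put $r(z):=|u(z)|^{-1/(d\beta)}$, which is bounded away from zero. Call $z$ a core if $r(z)\le1$ and $|u|\le2|u(z)|$ in $Q^z:=Q_{Lr(z)}(z)$. By \eqref{core} and scaling, every core satisfies $\iint_{Q^z}|\partial_tu|^2\ge L^{-1}r(z)^{-\sigma}$.

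Let $r(z)\le1$. If $z$ is not a core, move to a point of $Q^z$ at which $|u|$ is more than doubled, and repeat. After finitely many moves we reach a core $z'$ with $r(z')\le r(z)$ and $|z-z'|_d\le Cr(z)$.

Now choose cores $z_i$, with $r_i:=r(z_i)$, such that the cylinders $Q^{z_i}$ are disjoint. Do this maximally in each dyadic range of $r$, starting with the smallest range. Then the cylinder of any core $z'$ meets some $Q^{z_i}$ with $r_i\le2r(z')$. Hence, whenever $r(z)\le1$, there is an index $i$ with $r_i+|z-z_i|_d\le Cr(z)$. For this index,
$$
|u(z)|^{2p}=r(z)^{-N-d-\sigma}\le C(r_i+|z-z_i|_d)^{-N-d-\sigma}.
$$
The integral of the right-hand side over $\R^{N+1}$ equals $Cr_i^{-\sigma}$. For $z\in Q_1(z_0)$, the cylinders involved lie in $Q_C(z_0)$. Summing over them gives
$$
\iint_{Q_1(z_0)}|u|^{2p}\le C+C\sum r_i^{-\sigma}\le C+CD.
$$

\step4 Fix $0\le\chi_0\in C_c^\infty(\R^{N+1})$ whose integer translates sum to $1$, and let $\chi$ run over all translates of $\chi_0$. In this step $\|\cdot\|$ is the norm of $L^2(\R^{N+1})$. Put
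$$
Z:=\sup_\chi\|A(\chi u)\|<\infty,\qquad W:=\sup_z\|u\|_{L^2(Q_1(z))}\le CI^{\frac1{2p}}.
$$
Let $\tilde\chi$ be a finite sum of translates of $\chi$ that equals $1$ within distance $1$ of ${\rm supp}\,\chi$. Then
$$
[A,\chi]u=[A,\chi](\tilde\chi u)-\chi A((1-\tilde\chi)u).
$$
For the first term, use the Plancherel theorem and $\big||\xi|^d-|\eta|^d\big|\le\epsilon|\eta|^d+C_\epsilon|\xi-\eta|^d$. For the second, use that the kernel of $A$ is $O(|x|^{-N-d})$ away from the origin. We get, for every $\epsilon>0$,
\begin{equation}\label{comm}
\|[A,\chi]u\|\le\epsilon Z+C_\epsilon W.
\end{equation}
Since $A(\chi u)=\chi(|u|^p-\partial_tu)+[A,\chi]u$, Step~3 and \eqref{comm} give $Z\le C(1+D)^{1/2}$. Multiply the equation by $\chi^2\partial_tu$ and use $\iint\partial_t(\chi u)A(\chi u)=0$. This yields
$$
\|\chi\partial_tu\|^2=-\iint\partial_t(\chi^2)\frac{|u|^pu}{p+1}+\iint(\partial_t\chi)u\,A(\chi u)+\iint\chi\,\partial_tu\,[A,\chi]u.
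$$
Taking the supremum over $\chi$, we obtain
$$
D\le C\epsilon(1+D)+C_\epsilon(1+D)^{\frac{p+1}{2p}}.
$$
Hence $D\le C$ and $I\le C$, with $C$ independent of $u$. Applied to $R^{d\beta}u(Rx,R^dt)$, this bound reads $\iint_{Q_R}|u|^{2p}\le CR^{-\sigma}$. Letting $R\to\infty$, we conclude that $u=0$.
\eop

The doubling argument of \cite{PQS} turns the definition of $p_*$ into an estimate.

\begin{lemma}\label{Luniv}
Let $p$ lie in a compact subset of $[p_F,p_*)$. Let $u$ solve $\partial_tu+Au=|u|^p+h$ on an interval $J\ne\R$, with $|h|\le\Lambda$. Then
$$
\|u(t)\|_\infty\le C\big(\Lambda^{1/p}+{\rm dist}(t,\partial J)^{-\beta}\big),\qquad t\in J,
$$
where $C$ depends only on $G$ and the compact set.
\end{lemma}
\pf{Proof}
Suppose that the estimate fails with $C=n$ for some $p_n$, $u_n$, $\Lambda_n$, $J_n$ and $t_n$. Put $\mu_n(t):=\|u_n(t)\|_\infty^{p_n-1}$ and $k_n:=n^{p_n-1}/2$. Then $\mu_n(t_n)\,{\rm dist}(t_n,\partial J_n)>2k_n\to\infty$. By the doubling lemma we may replace $t_n$, without decreasing $\mu_n(t_n)$, so that the interval $|t-t_n|\le k_n/\mu_n(t_n)$ lies in $J_n$ and $\mu_n\le2\mu_n(t_n)$ on it.

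Rescale around a point where $|u_n(\cdot,t_n)|\ge\|u_n(t_n)\|_\infty/2$, so that the supremum at that time becomes $1$. The rescaled forcing is at most $n^{-p_n}$. A subsequence converges to a nontrivial bounded entire solution with exponent in $[p_F,p_*)$, which is a contradiction.
\eop

\section{Proof of Theorem~\ref{T1}}
We call $w$ a {\it complete orbit} if it satisfies \eqref{res} with $f=|w|^p$ for all real $\tau_0<\tau$, and $\sup_{y,\tau}\la y\ra^\gamma|w(y,\tau)|<\infty$. If $p>p_F$, letting $\tau_0\to-\infty$ gives
\begin{equation}\label{orbit}
w(\tau)=\int_0^\infty P(s)|w(\tau-s)|^p\,ds,\qquad\int_{\R^N}w(\tau)\,dy=\int_0^\infty e^{-\alpha s}\|w(\tau-s)\|_p^p\,ds.
\end{equation}
Thus a complete orbit represents a solution of \eqref{eq} with $\varphi=0$.

The next two lemmas are the localization estimates. Both have the same mechanism. If $v$ is small outside $B_R$, then it is much smaller outside $B_{2R}$. The drift then carries this gain inward in the fixed time $\ell:=d\log8$. During that time, even a large potential costs only a fixed factor.

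\begin{lemma}\label{Lloc}
Let $p>p_F$, and let $u$ be a global solution of \eqref{eq} with $\Lambda:=\sup_{\tau\ge0}\|v(\tau)\|_\infty<\infty$. Then every sequence $\tau_n\to\infty$ has a subsequence along which $v(\tau_n+\tau)\to w(\tau)$ in $X$ for all $\tau\in\R$, where $w$ is a complete orbit.
\end{lemma}
\pf{Proof}
Define $\epsilon$ by $C_0\epsilon^{p-1}=\alpha/2$, and put $\omega(\tau):=C_0e^{\alpha\tau/2}\oP(\tau)|v(0)|$. By \eqref{decay}, $\|\omega(\tau)\|_X\le Ce^{-\alpha\tau/2}$. Suppose that, for some $R\ge1$ and $\tau_1>0$,
\begin{equation}\label{boot}
|v(y,\tau)|\le\epsilon\qquad\mbox{for }|y|\ge R,\ 0\le\tau\le\tau_1.
\end{equation}
The constants below may depend on $u$, but not on $R$ or $\tau_1$. For $\tau\le\tau_1$ we have $|v|^p\le\epsilon^{p-1}|v|+\Lambda^p1_{B_R}$. Lemma~\ref{Lcomp} gives
$$
|v(\tau)|\le\omega(\tau)+C\int_0^\tau e^{\alpha s/2}\oP(s)1_{B_R}\,ds.
$$
By \eqref{decay} and \eqref{split}, it follows that $\|v(\tau)\|_1\le CR^N$ and
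\begin{equation}\label{tail}
|v(y,\tau)|\le\omega(y,\tau)+CR^N|y|^{-N-d}\qquad\mbox{for }|y|\ge2R,\ \tau\le\tau_1.
\end{equation}
Next apply Lemma~\ref{Lcomp} on $[\tau,\tau+\ell]$ with $b=\Lambda^{p-1}$ and $h=0$. For $|y|\ge R$ and $\tau\le\tau_1$, inequalities \eqref{split} and \eqref{tail} give
$$
|v(y,\tau+\ell)|\le CR^{-d}+C\sup_{|z|\ge4R}|v(z,\tau)|\le C(R^{-d}+e^{-\alpha\tau/2}).
$$
Choose $R_0$ and $\tau_*$ so that the right-hand side is at most $\epsilon$ for $R\ge R_0$ and $\tau\ge\tau_*$. Since $v\in C([0,\infty);C_0)$, we can fix $R\ge R_0$ such that \eqref{boot} holds with $\tau_1=\tau_*+\ell$. The last estimate extends \eqref{boot} from $\tau_1$ to $\tau_1+\ell$. By induction, \eqref{boot} and \eqref{tail} hold for all $\tau\ge0$. Hence
$$
|v(y,\tau)|\le\omega(y,\tau)+C\la y\ra^{-N-d}.
$$
This bound and equicontinuity prove the lemma.
\eop

The second estimate does not depend on the solution, and it remains uniform as $p\to p_F$.

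\begin{lemma}\label{Lunif}
Let $p_F\le p\le p_1$. Let $w$ satisfy \eqref{res} for all real $\tau_0<\tau$, with
$$
|w|\le\Lambda,\qquad|f|\le|w|^p+\Lambda1_{B_1},\qquad\sup_{y,\tau}\,\la y\ra^\gamma|w|<\infty.
$$
Then $|w(y,\tau)|\le C\la y\ra^{-\gamma}$, where $C$ depends only on $G$, $\Lambda$ and $p_1$.
\end{lemma}
\pf{Proof}
Fix $\epsilon\in(0,1)$ with $C_0\epsilon^{p_F-1}\le1/4$. Call $R$ admissible if $|w(y,\tau)|\le\epsilon(R/|y|)^\gamma$ for all $|y|\ge R$ and $\tau\in\R$. All large $R$ are admissible.

Let $R\ge4$ be admissible. Then $\|w(\tau)\|_1\le CR^N$ and $|f|\le\epsilon^{p-1}|w|+C1_{B_R}$. Apply Lemma~\ref{Lcomp} on $[\tau-s,\tau]$, together with \eqref{split}. Since $\beta-\gamma/d\le-1/2$, we get for $|y|\ge2R$
\begin{align*}
|w(y,\tau)|&\le Ce^{(\frac14+\beta-\frac\gamma d)s}(R/|y|)^\gamma+C_sR^N|y|^{-N-d}\\
&\le(Ce^{-s/4}+C_sR^{-d})(R/|y|)^\gamma.
\end{align*}
Now apply Lemma~\ref{Lcomp} on $[\tau-\ell,\tau]$ with $b=\Lambda^{p-1}$ and $h=\Lambda1_{B_1}$. For $|y|\ge R/2$ we obtain
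\begin{align*}
|w(y,\tau)|&\le CR^N|y|^{-N-d}+C\sup_{|z|\ge4|y|}|w(z,\tau-\ell)|\\
&\le(Ce^{-s/4}+C_sR^{-d})(R/|y|)^\gamma.
\end{align*}
Choose first $s$ and then $R_0\ge4$ so that the factor in parentheses is at most $2^{-\gamma}\epsilon$ for $R\ge R_0$. Then $R/2$ is admissible whenever $R\ge R_0$ is admissible. Hence $R_0$ is admissible, and the lemma follows.
\eop

\pf{Proof of Theorem~\ref{T1}}
Let $u$ be global and not of type (K). By Lemmas~\ref{Luniv} and \ref{Lsmall}, $v$ is bounded and $\|v(\tau)\|_X\ge\delta$ for all $\tau$. By Lemma~\ref{Lloc}, the set $\{v(\tau):\tau\ge0\}$ is relatively compact in $X$. Its limit points as $\t\to\infty$ are values of complete orbits $w$ with $\inf_\tau\|w(\tau)\|_X\ge\delta$.

Lemma~\ref{Luniv} with $J=(0,\infty)$, followed by Lemma~\ref{Lunif}, gives $|w|\le C\la y\ra^{-\gamma}$ with $C=C(G,p)$. Consequently $\|w(\tau)\|_\infty\ge c$, and $w$ has a universal modulus of continuity. So $c\le\|w(\tau)\|_q\le C$ for all $q\in[1,\infty]$. By \eqref{orbit}, we also have $c\le\int w(\tau)\,dy\le C$. Therefore $u$ is of type (S), and (i) follows.

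The data of type (K) form an open set by Lemma~\ref{Lsmall}. Let $\varphi_n\to\varphi$ in $X$ with $T(\varphi_n)=\infty$. The bound $\|u_n(t)\|_\infty\le Ct^{-\beta}$ passes to the limit on $(0,T(\varphi))$, so $T(\varphi)=\infty$. Hence the data of type (B) also form an open set. The last assertion follows from Lemma~\ref{Ltest}(ii), Lemma~\ref{Lsmall} and the connectedness of the ray.
\eop

\section{Proof of Theorem~\ref{T2}}
\pf{Proof of assertion (i)}
We use a degree argument in the manner of \cite{FLN}. Let $Y$ be the space of continuous functions with $\|V\|_Y:=\sup\la y\ra^\gamma|V(y)|<\infty$, and put
$$
{\cal T}V:=\int_0^\infty P(s)|V|^p\,ds.
$$
By \eqref{decay} and \eqref{split},
\begin{equation}\label{wt}
\oP(s)\la\cdot\ra^{-\kappa}\le Ce^{-\alpha s}\la\cdot\ra^{-\kappa}\qquad\mbox{for }N<\kappa\le N+d.
\end{equation}
Thus $|{\cal T}V|\le C\|V\|_Y^p\la y\ra^{-\kappa}$ with $\kappa=\min\{p\gamma,N+d\}>\gamma$. In addition, $\|\nabla P(s)w\|_\infty\le Ce^{-\alpha s}(1+s^{-1/d})\|w\|_X$. Hence ${\cal T}$ maps bounded sets to equicontinuous sets. It follows that ${\cal T}:Y\to Y$ is continuous and compact, with $\|{\cal T}V\|_Y\le C\|V\|_Y^p$.

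Take $h\in C_c^\infty(B_1)$ with $0\le h\le1$ and $h(0)=1$. For $\lambda\ge0$ consider the equation
\begin{equation}\label{hom}
V={\cal T}V+\lambda\int_0^\infty P(s)h\,ds,\qquad V\in Y.
\end{equation}
If $V$ solves \eqref{hom}, then $u=t^{-\beta}V(t^{-1/d}x)$ solves
$$
\partial_tu+Au=|u|^p+\lambda t^{-\beta-1}h(t^{-1/d}x)\qquad\mbox{on }(0,\infty).
$$
Lemma~\ref{Ltest}(i), applied near $(x,t)=(0,1)$, gives $\lambda\le\lambda_0$. Lemma~\ref{Luniv} on $(1/2,3/2)$ then gives $\|V\|_\infty\le\Lambda$. Finally, Lemma~\ref{Lunif} gives $\|V\|_Y<R_1$. The constants $\lambda_0$, $\Lambda$ and $R_1$ do not depend on $(\lambda,V)$.

Increasing $\lambda$ from $0$ to $\lambda_0+1$, we see that the Leray--Schauder degree of ${\rm id}-{\cal T}$ on the ball of radius $R_1$ is $0$. On a small ball the degree is $1$, because $p>1$. Hence ${\cal T}$ has a fixed point $V\ne0$, and this is a profile. Finitely many applications of \eqref{wt} give $|V|\le C\la y\ra^{-N-d}$. By \eqref{orbit}, $\int V\,dy=\alpha^{-1}\|V\|_p^p>0$.
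\eop

\pf{Proof of assertion (ii)}
Here $A$ is self-adjoint and nonnegative. Since $|u|^p$ is locally bounded in time with values in $L^2$, the energy
$$
E(t):=\frac12\|A^{1/2}u(t)\|_2^2-\frac1{p+1}\int_{\R^N}|u|^pu\,dx
$$
is locally absolutely continuous for $t>0$, and $E'=-\|\partial_tu\|_2^2$.

We first show that $E\ge0$, by the argument of \cite{Lev}. The function $F:=\|u\|_2^2/2$ satisfies $F'\ge-(p+1)E$. If $E(t_0)<0$, then for $t\ge t_0$
$$
-E'F\ge\frac12(F')^2\ge-\frac{p+1}2EF'.
$$
Hence $-EF^{-(p+1)/2}$ is nondecreasing and $F'\ge cF^{(p+1)/2}$. This contradicts global existence.

Thus $\int_1^\infty\|\partial_tu\|_2^2\,dt<\infty$. Put $u_\lambda(x,t):=\lambda^\beta u(\lambda^{1/d}x,\lambda t)$. Since $p\ge p_S$, we have $\sigma=2dp\beta-N-d\le0$, and so
$$
\int_1^\infty\|\partial_tu_\lambda\|_2^2\,dt=\lambda^{\sigma/d}\int_\lambda^\infty\|\partial_tu\|_2^2\,dt\to0\qquad\mbox{as }\lambda\to\infty.
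$$
Every limit of $u_\lambda$ is therefore independent of $t\ge1$. It is also bounded by $Ct^{-\beta}$, so it vanishes. By Lemma~\ref{Lloc}, $\|v(\tau)\|_X\to0$, and $u$ is of type (K) by Lemma~\ref{Lsmall}. If $V$ were a profile, the solution with $\varphi=V$ would satisfy $v(\tau)\to V\neq0$ in $X$, a contradiction.
\eop

\section{Proof of Theorem~\ref{T3}}
Fix $p_1\in(p_F,p_*)$ and let $p_F<p\le p_1$. In this section all constants depend only on $G$ and $p_1$. We write $o(1)$ for quantities that tend to zero as $p\to p_F$, uniformly in $\tau$ and over all complete orbits. Put
$$
k:=\frac14\min\{1,d\},\qquad\|w\|:=\|w\|_\infty+\int_{\R^N}\la y\ra^k|w|\,dy.
$$
For $1/2\le t\le1$ we have $\|G(\cdot-z,t)-G(\cdot,t)\|\le C|z|^k$. Hence \eqref{P} gives
\begin{equation}\label{gap}
\|P(\tau)w\|\le Ce^{-k\tau/d}\|w\|\qquad\mbox{if }\int_{\R^N}w\,dy=0.
\end{equation}
This is the simplest case of \cite[Theorem~1.1]{IKK}. For a complete orbit $w$, write
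$$
w(\tau)=M(\tau)g+\zeta(\tau),\qquad M(\tau):=\int_{\R^N}w(\tau)\,dy\ge0.
$$
Since $P(s)g=e^{-\alpha s}g$, we have
\begin{equation}\label{sys}
M'=-\alpha M+\|w\|_p^p,\qquad\zeta(\tau)=\int_0^\infty P(s)\Pi|w(\tau-s)|^p\,ds,
\end{equation}
where $\Pi f:=f-(\int f)g$.

\step1 We show that $m:=\sup_\tau\|w(\tau)\|=o(1)$. By Lemmas~\ref{Luniv} and \ref{Lunif}, all complete orbits satisfy $|w|\le C\la y\ra^{-\gamma}$. If the claim fails, compactness gives a nonzero complete orbit $w$ for $p=p_F$. Its mass is bounded and satisfies $M'=\|w\|_p^p$. So $\|w(\tau)\|_p\to0$ along some sequence $\tau\to\infty$ and along some sequence $\tau\to-\infty$. By the uniform decay in $y$, also $M\to0$ along these sequences. As $M$ is nondecreasing, $M\equiv0$ and $w\equiv0$. This is a contradiction.

\step2 Let $w$ be a complete orbit with
\begin{equation}\label{low}
\inf_\tau\|w(\tau)\|_X\ge\delta=c\alpha^\beta.
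\end{equation}
We show that
\begin{equation}\label{near}
\sup_\tau\|M_*^{-1}w(\tau)-g\|=o(1).
\end{equation}
By \eqref{gap} and \eqref{sys}, $\|\zeta\|\le Cm^p$. By Step~1, it follows that $m\le C\overline M$, where $\overline M:=\sup M$, and that
\begin{equation}\label{ode}
M'=-\alpha M+\|g\|_p^pM^p+O(\overline M^{\,2p-1}).
\end{equation}
Since $M$ is a bounded $C^1$ function on $\R$, there is a sequence along which $M\to\overline M$ and $M'\to0$. Hence $\overline M=M_*(1+o(1))$. This gives $m^{p-1}\le C\alpha$ and $\|\zeta\|\le C\alpha M_*$.

In the same way, $\nu:=M_*^{-1}\inf M$ satisfies $\nu-\nu^p=O(\alpha)$. By \eqref{low} and the bound on $\zeta$, the number $\nu$ is bounded away from zero. Hence $\nu=1+o(1)$, and \eqref{near} follows.

\step3 Let $w_1$ and $w_2$ be complete orbits satisfying \eqref{low}. Put $\mu:=M_1-M_2$ and $\overline\mu:=\sup|\mu|$. By \eqref{gap}, \eqref{sys} and Step~2,
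$$
\sup_\tau\|\zeta_1-\zeta_2\|\le C\alpha\sup_\tau\|w_1-w_2\|\le C\alpha\Big(\overline\mu+\sup_\tau\|\zeta_1-\zeta_2\|\Big).
$$
Thus $\sup_\tau\|\zeta_1-\zeta_2\|\le C\alpha\overline\mu$ for $p$ near $p_F$. By \eqref{near},
$$
|w_1|^p-|w_2|^p=pM_*^{p-1}\big({\rm sgn}(g)|g|^{p-1}+o(1)\big)(w_1-w_2),
$$
uniformly in $y$. Inserting this into \eqref{sys} and using $M_*^{p-1}\|g\|_p^p=\alpha$, we find
$$
\mu'=(p-1)\alpha\mu+o(1)\alpha\overline\mu.
$$
Since $\mu$ is bounded on $\R$, integration from $+\infty$ gives $\overline\mu\le o(1)\overline\mu$. Hence $w_1=w_2$ if $p$ is close enough to $p_F$.

\step4 The profile $V$ constructed in Section~5 is a stationary complete orbit. It satisfies \eqref{low} by Lemma~\ref{Lsmall}. So it is the only complete orbit satisfying \eqref{low}. By the proof of Theorem~\ref{T1}, every solution of type (S) then satisfies $v(\tau)\to V$ in $X$.

If $\tilde V$ is any profile, the solution with $\varphi=\tilde V$ satisfies $v(\tau)\to\tilde V$. It is thus of type (S), and $\tilde V=V$. The last assertion of the theorem is \eqref{near}.
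\eop

\section{Proof of Theorem~\ref{T4}}
Let $u_\lambda$ be the solution with datum $\lambda\varphi$. Since $G\ge0$, comparison gives
\begin{equation}\label{ord}
0\le u_\lambda\le\kappa u_{\lambda'}\qquad\mbox{for }\kappa:=\lambda/\lambda'<1,
\end{equation}
as long as $u_{\lambda'}$ exists. Put $\lambda_*:=\sup\{\lambda:T(\lambda\varphi)=\infty\}$. By Lemmas~\ref{Ltest} and \ref{Lsmall}, $0<\lambda_*<\infty$. Let $\lambda<\lambda'<\lambda_*$ and $U:=u_{\lambda'}$.

We first prove that $u_\lambda$ decays at least at the self-similar rate. We use a time-dependent form of the concavity device of \cite{BCMR}. Put
$$
\Phi(s,t):=\kappa s\big(1+c(t-1)s^{p-1}\big)^{-\beta},\qquad c:=(p-1)(1-\kappa^{p-1}),
$$
for $s\ge0$ and $t\ge1$. Then $\Phi$ is concave in $s$, and a direct computation gives $\partial_t\Phi+s^p\partial_s\Phi=\Phi^p$. Put $W(t):=\Phi(U(t),t)$. We have $G(h)*U(t-h)=U(t)-hU(t)^p+o(h)$ as $h\to0$. The Jensen inequality therefore yields
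$$
G(h)*W(t-h)\le\Phi\big(G(h)*U(t-h),t-h\big)=W(t)-hW(t)^p+o(h),
$$
uniformly in $x$ and for $t$ in bounded intervals. Iterating and letting $h\to0$, we see that $W$ is a supersolution of the integral equation for $t\ge1$. Since $W(1)=\kappa U(1)\ge u_\lambda(1)$, we obtain
$$
u_\lambda(x,t)\le W(x,t)\le\big(c(t-1)\big)^{-\beta},\qquad t>1.
$$

Thus Lemma~\ref{Lloc} applies to $u_\lambda$ for every $\lambda<\lambda_*$, and in particular to $u_{\lambda'}$. Along a common sequence $\tau_n\to\infty$ we get complete orbits $w$ and $w'$, and $0\le w\le\kappa w'$ by \eqref{ord}. Formula \eqref{orbit} improves this to $w\le\kappa^pw'$. By induction, $w\le\kappa^{p^j}w'$ for all $j$, so $w=0$. By Lemma~\ref{Lsmall}, $u_\lambda$ is of type (K).

The datum $\lambda_*\varphi$ is not of type (K), because such data form an open set. If $p<p_*$, it is not of type (B) for the same reason. It is then of type (S) by Theorem~\ref{T1}.
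\eop

\section{Applications}
\subsection{Fractional semilinear parabolic equations}
Consider \eqref{frac}, so that $d=\theta$. The kernel is positive and radially decreasing. For $p\le1+\theta/N$ there are no nontrivial global solutions (see \cite{Su}). For larger $p$, Theorem~\ref{T4} shows that the solutions below the threshold behave like $G$. The next theorem describes the threshold solution itself.

\begin{theorem}
Let $0<\theta<2$, $p>1+\theta/N$ and $0\le\varphi\in X\setminus\{0\}$. Let $u$ be the solution of \eqref{frac} with datum $\lambda_*\varphi$.

\noindent{\rm (i)} If $p<p_S$, then $u$ is global and of type {\rm(S)}. Every limit point of $v(\tau)$ as $\tau\to\infty$ is positive, radially symmetric and nonincreasing in $|y|$. There exists a profile with the same properties.

\noindent{\rm (ii)} If $p\ge p_S$, then either $u$ blows up in finite time or $\limsup_{t\to\infty}t^\beta\|u(t)\|_\infty=\infty$.
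\end{theorem}
\pf{Proof}
In view of Proposition~\ref{P1} and Theorems~\ref{T2} and \ref{T4}, it remains to prove the symmetry of a complete orbit. Let $U$ be such an orbit, written in the variables $(x,t)$. By \eqref{orbit}, $U(t)=\int_0^tG(t-s)*|U(s)|^p\,ds$. Hence $U>0$ if the orbit is nonzero at all times.

Fix a unit vector $e$ and $r>0$. Put $\Sigma:=\{x\cdot e<r\}$, and let $x'$ be the reflection of $x$ in $\partial\Sigma$. For $x,z\in\Sigma$ we have
$$
0\le G(x-z,t)-G(x'-z,t)\le G(x-z,t),\qquad U(z',t)\le Ct^{-\beta}\la t^{-1/d}r\ra^{-\gamma}\le C_r.
$$
Hence the bounded function $F(t):=\sup_{x\in\Sigma}(U(x',t)-U(x,t))_+$ satisfies $F(t)\le pC_r^{p-1}\int_0^tF(s)\,ds$. Thus $F=0$. Since $e$ and $r$ are arbitrary, $U(\cdot,t)$ is radially symmetric and nonincreasing.
\eop

\subsection{Higher order semilinear parabolic equations}
Consider \eqref{high}, so that $d=2m$. The kernel changes sign. Proposition~\ref{P1} and Theorems~\ref{T1}--\ref{T3} give the following result.

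\begin{theorem}
Let $p>1+2m/N$.

\noindent{\rm (i)} If $(N-2m)p<N+2m$, then every global solution of \eqref{high} with datum in $X$ is of type {\rm(K)} or {\rm(S)}, and both types occur.

\noindent{\rm (ii)} A profile exists if and only if $(N-2m)p<N+2m$.

\noindent{\rm (iii)} If $p$ is close to $1+2m/N$, then the profile is unique, and every solution of type {\rm(S)} converges to it in the variables \eqref{sim}.
\end{theorem}

The self-similar solution in (ii) tends to zero in $L^q$ as $t\to0$ for $1\le q<N(p-1)/2m$. Hence uniqueness for \eqref{high} fails in $C([0,T];L^q)$ for these $q$, already for the zero datum. For the heat equation this is the phenomenon found in \cite{HW}.

Finally, condition ({\bf G}) holds for every homogeneous elliptic operator of order $2m$ with real constant coefficients and positive symbol, as in \cite[Section~6.3]{IKK}. For these operators, Theorems~\ref{T1} and \ref{T3} determine the leading term of every global solution that does not decay faster than $G$, provided that $p>1+2m/N$ is close to $1+2m/N$.

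\begin{thebibliography}{99}
\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel and A. Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, Adv. Differential Equations 1 (1996), 73--90.
\bibitem{CLO} W. Chen, C. Li and B. Ou, Qualitative properties of solutions for an integral equation, Discrete Contin. Dyn. Syst. 12 (2005), 347--354.
\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions and R. D. Nussbaum, A priori estimates and existence of positive solutions of semilinear elliptic equations, J. Math. Pures Appl. 61 (1982), 41--63.
\bibitem{DH} C. Dohmen and M. Hirose, Structure of positive radial solutions to the Haraux--Weissler equation, Nonlinear Anal. 33 (1998), 51--69.
\bibitem{EGKP} Yu. V. Egorov, V. A. Galaktionov, V. A. Kondratiev and S. I. Pohozaev, Global solutions of higher-order semilinear parabolic equations in the supercritical range, Adv. Differential Equations 9 (2004), 1009--1038.
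\bibitem{GH} V. A. Galaktionov and P. J. Harwin, Non-uniqueness and global similarity solutions for a higher-order semilinear parabolic equation, Nonlinearity 18 (2005), 717--746.
\bibitem{GP} V. A. Galaktionov and S. I. Pohozaev, Existence and blow-up for higher-order semilinear parabolic equations: majorizing order-preserving operators, Indiana Univ. Math. J. 51 (2002), 1321--1338.
\bibitem{GOX} Y. Guo, Y. Ouyang and J. Xie, An optimal Liouville theorem for the fully fractional heat equation, arXiv:2611.26767.
\bibitem{HW} A. Haraux and F. B. Weissler, Non-uniqueness for a semilinear initial value problem, Indiana Univ. Math. J. 31 (1982), 167--189.
\bibitem{IKK} K. Ishige, T. Kawakami and K. Kobayashi, Asymptotics for a nonlinear integral equation with a generalized heat kernel, J. Evol. Equ. 14 (2014), 749--777.
\bibitem{IKM} K. Ishige, T. Kawakami and H. Michihisa, Asymptotic expansions of solutions of fractional diffusion equations, SIAM J. Math. Anal. 49 (2017), 2167--2190.
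\bibitem{IKO} K. Ishige, T. Kawakami and S. Okabe, Existence of solutions for a higher-order semilinear parabolic equation with singular initial data, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 1185--1209.
\bibitem{Kav} O. Kavian, Remarks on the large time behaviour of a nonlinear diffusion equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 4 (1987), 423--452.
\bibitem{Kaw} T. Kawanago, Asymptotic behavior of solutions of a semilinear heat equation with subcritical nonlinearity, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996), 1--15.
\bibitem{Lev} H. A. Levine, Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+F(u)$, Arch. Rational Mech. Anal. 51 (1973), 371--386.
\bibitem{Li} Y. Y. Li, Remark on some conformally invariant integral equations: the method of moving spheres, J. Eur. Math. Soc. 6 (2004), 153--180.
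\bibitem{PX} H. Pan and R. Xing, Blow-up rates for higher-order semilinear parabolic equations and systems and some Fujita-type theorems, J. Math. Anal. Appl. 339 (2008), 248--258.
\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, Duke Math. J. 139 (2007), 555--579; II, Indiana Univ. Math. J. 56 (2007), 879--908.
\bibitem{Q} P. Quittner, Optimal Liouville theorems for superlinear parabolic problems, Duke Math. J. 170 (2021), 1113--1136.
\bibitem{QS} P. Quittner and Ph. Souplet, Superlinear Parabolic Problems, 2nd ed., Birkh\"auser, 2019.
\bibitem{So} Ph. Souplet, Morrey spaces and classification of global solutions for a supercritical semilinear heat equation in $\R^n$, J. Funct. Anal. 272 (2017), 2005--2037.
\bibitem{Su} S. Sugitani, On nonexistence of global solutions for some nonlinear integral equations, Osaka J. Math. 12 (1975), 45--51.
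\bibitem{Y} E. Yanagida, Uniqueness of rapidly decaying solutions to the Haraux--Weissler equation, J. Differential Equations 127 (1996), 561--570.
\end{thebibliography}
\end{document}
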